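\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Bg}{B_{\mathrm g}}
\newcommand{\Bb}{B_{\mathrm b}}
\newcommand{\Gg}{G_{\mathrm g}}

\title{Monotone patterns in nonnesting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation of the multiset $\{1,1,\dots,n,n\}$ is nonnesting if it has no subsequence $abba$, and noncrossing if it has no subsequence $abab$. Elizalde and Luo asked how the number of pattern-avoiding nonnesting permutations grows, and Cowan recently settled the pattern $123$. We prove that, for every sufficiently large $k$, the number of nonnesting permutations avoiding $12\dots(k+1)$ is asymptotic to $A_k(k\lambda_k^2)^n n^{-(k^2-1)/2}$, where $A_k>0$ and $\lambda_k$ is the largest zero of the Hermite polynomial $\He_{k+1}$. For every $k\ge2$, we show that the growth rate is at least $k\lambda_k^2$, and that the growth rate in the noncrossing case is strictly larger than $k\lambda_k^2$. The proofs use colored matchings and random walks in a Weyl chamber.
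\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A word \emph{avoids} the pattern $12\dots(k+1)$ if it has no strictly increasing subsequence of length $k+1$. A word containing each element of $[n]$ exactly twice is \emph{nonnesting} if it has no subsequence $abba$, and \emph{noncrossing} if it has no subsequence $abab$. Joining equal letters by arcs turns such a word into a nonnesting or noncrossing matching with labeled arcs. Let $c_{n,k}$ and $\bar c_{n,k}$ be the numbers of nonnesting and of noncrossing permutations of $\{1,1,\dots,n,n\}$ that avoid $12\dots(k+1)$.

Noncrossing permutations were defined by \cite{AGPS} and nonnesting ones by \cite{E24}. \cite{EL} counted the nonnesting permutations that avoid various sets of patterns of lengths $3$ and $4$. They posed the pattern $123$ as an open problem. More generally, they asked which asymptotic behaviors and which kinds of generating functions occur. \cite{AL} solved the pattern $132$ in both families. \cite{Cowan} found an algebraic generating function for $c_{n,2}$, deduced that $c_{n,2}$ is asymptotic to a constant times $6^nn^{-3/2}$, and asked for a combinatorial explanation of the number $6$. Short patterns have also been studied for words with more than two copies of each letter \citep{Laudone,Shankar}. To our knowledge, the growth rate of $c_{n,k}$ was not known for any $k\ge3$.

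For ordinary permutations, \cite{Regev} proved that the number avoiding $12\dots(k+1)$ is asymptotic to a constant times $k^{2n}n^{-(k^2-1)/2}$. Our main result is the nonnesting counterpart of this theorem, for all but finitely many $k$. Define the Hermite polynomials by $\He_0=1$, $\He_1=x$ and $\He_{m+1}=x\He_m-m\He_{m-1}$, and let $\lambda_k$ be the largest zero of $\He_{k+1}$.

\begin{theorem}\label{thm:main}
There is an integer $k_0$ such that, for every $k\ge k_0$, there is a constant $A_k>0$ with
\[
c_{n,k}\sim A_k\,(k\lambda_k^2)^n\,n^{-(k^2-1)/2}\qquad(n\to\infty).
\]
\end{theorem}

Both $c_{n,k}$ and $\bar c_{n,k}$ are at most $4^nk^{2n}$, and both are supermultiplicative in $n$, by taking skew sums. Hence $L_k=\lim c_{n,k}^{1/n}$ and $\bar L_k=\lim \bar c_{n,k}^{1/n}$ exist and equal the corresponding suprema.

\begin{theorem}\label{thm:lower}
For every $k\ge2$, we have $L_k\ge k\lambda_k^2$ and $\bar L_k>k\lambda_k^2$.
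\end{theorem}

For $k=2,3,4$, the values of $k\lambda_k^2$ are $6$, $9+3\sqrt6$ and $20+4\sqrt{10}$. Thus Cowan's result agrees with the formula in Theorem~\ref{thm:main}. We expect the formula to hold for all $k$, but we do not prove it for $3\le k<k_0$, and the value of $k_0$ that our proof gives is very large.

\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item As $k\to\infty$, we have $L_k=4k^2-4ak^{4/3}+o(k^{4/3})$, where $-a=-2.338\dots$ is the largest zero of the Airy function.
\item For odd $k\ge k_0$, the series $\sum_nc_{n,k}x^n$ is not algebraic.
\item For $k=2$ and for $k\ge k_0$, the ratio $c_{n,k}/\bar c_{n,k}$ tends to $0$ exponentially fast.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Sec.~6.32]{Szego},
\begin{equation}\label{eq:airy}
\lambda_k^2=4k-4ak^{1/3}+o(k^{1/3}),
\end{equation}
which gives (a). The coefficients of an algebraic series cannot be asymptotic to $A\rho^nn^{-j}$ with $j$ a positive integer \citep[Thm.~D]{F87}, which gives (b). Part (c) follows from the two theorems and Cowan's result.
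\end{proof}

The growth rate has the following explanation. The main contribution comes from permutations consisting of $k$ well separated decreasing strands. Two arcs in the same strand cannot cross, so the strands form a proper coloring of the matching. Colored matchings have growth rate $\lambda_k^2$, and interleaving the values of the strands gives the factor $k$. When strands come close to each other, there are additional permutations that admit no such coloring. The main difficulty is to show that these do not increase the growth rate. By Theorem~\ref{thm:lower}, in the noncrossing case the additional permutations do increase it.

Section~\ref{sec:setup} encodes the permutations as weighted walks, whose steps we call good or bad. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:bad} bounds the weight of the bad steps, and it is the only place where $k$ has to be large. Section~\ref{sec:asym} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:further} lists open problems.

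We use several known ideas. The state of the walk is the first row in Schensted's insertion, with real letters as in Hammersley's process (see \citealp{AD}). Weighted Dyck paths are related to orthogonal polynomials as in \cite{F80}. The summation over bad steps follows the lemma of \cite{Kh}. The harmonic function and the stopping argument in Section~\ref{sec:asym} are modeled on the work of \cite{EK} and \cite{DW} on ordered random walks. Walks near a Weyl chamber were applied to ordinary monotone pattern avoidance by \cite{HRS}.

We fix some notation. Throughout, $k\ge2$ and $z=\lambda_k^{-2}$. For $x\in\R^k$, let
\[
\Sigma x=\sum_j x_j,\qquad \|x\|=\max_jx_j-\min_jx_j,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\]
Let $\Omega=\{x\in\R^k:x_1\le\dots\le x_k\}$, ordered coordinatewise, and let $g(x)=\min_{2\le j\le k}(x_j-x_{j-1})$ for $x\in\Omega$. The letters $c$ and $C$ denote positive constants that may change from line to line. Sets of Lebesgue measure zero are ignored in integrals.

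\section{From permutations to walks}\label{sec:setup}

\subsection{Colored matchings}

Matchings are nonnesting unless stated otherwise. Number the arcs of a matching $D$ from $1$ to $|D|$ by their left endpoints. Two arcs \emph{overlap} if the intervals they span intersect. Replacing left endpoints by up steps and right endpoints by down steps is a bijection from matchings to Dyck paths. We call $D$ \emph{connected} if its path is nonempty and returns to height $0$ only at the end.

Let $h_m$ and $a_m$ be the numbers of earlier and of later arcs that overlap arc $m$. The $m$th up step starts at height $h_m$, and the $m$th down step ends at height $a_m$. A \emph{coloring} of $D$ assigns colors in $[k]$ to the arcs so that overlapping arcs get different colors. Coloring from the left or from the right shows that the number of colorings is
\[
\chi(D)=\prod_m(k-h_m)=\prod_m(k-a_m).
\]
Let $J_k$ be the symmetric matrix indexed by $\{0,\dots,k\}$ whose only nonzero entries are $\sqrt{k-h}$ in positions $(h,h+1)$ and $(h+1,h)$.

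\begin{lemma}\label{lem:hermite}
The operator norm of $J_k$ is $\lambda_k$. Moreover, $\lambda_{k-1}^2\le(1-1/k)\lambda_k^2$, and
\[
\sum_{D\text{ connected}}\chi(D)z^{|D|}=1.
\]
\end{lemma}

\begin{proof}
Deleting row and column $0$ of $J_k$ leaves $J_{k-1}$, so the characteristic polynomial of $J_k$ is $\He_{k+1}$. The inequality holds because $J_{k-1}/\sqrt{k-1}$, padded with a last row and column of zeros, is entrywise at most $J_k/\sqrt k$. The series $f(x)=\sum_{D\text{ connected}}\chi(D)x^{|D|}$ converges for $0\le x<\lambda_{k-1}^{-2}$, and $1/(1-f(x))=\sum_n(J_k^{2n})_{00}\,x^n$. The latter series has radius of convergence $z<\lambda_{k-1}^{-2}$ by the Perron--Frobenius theorem. Hence $f(z)=1$.
\end{proof}

\subsection{Insertion}

Let $t\in\Omega$ and $v\in\R$, and set $t_0=-\infty$. If $t_{i-1}<v\le t_i$, we say that $v$ has \emph{level} $i$, and we let $t\cdot v$ be the result of replacing $t_i$ with $v$. If $v>t_k$, we let $t\cdot v$ be a \emph{dead} state, which is absorbing and smaller than every element of $\Omega$. For a word $w$ with real letters, define $t\cdot w$ by inserting the letters from left to right. Put
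\[
\omega(t,w)=e^{\Sigma(t\cdot w)-\Sigma t},
\]
with $\omega(t,w)=0$ if $t\cdot w$ is dead. By Schensted's theorem, $0\cdot w$ is alive if and only if $w$ has no positive letters and avoids $12\dots(k+1)$.

When $t\cdot v$ is alive, its $j$th coordinate is $\min(t_j,v)$ if $t_{j-1}<v$, and $t_j$ otherwise. So $t\cdot v$ is monotone in $t$ and is at most $t$. It follows that
\begin{equation}\label{eq:mono}
t\cdot w\le t\cdot w'\quad\text{whenever $w'$ is a subsequence of $w$.}
\end{equation}
Let $i$ be uniform in $[k]$, and let $E$ be an independent exponential variable of mean $1$. For $f\ge0$,
\begin{equation}\label{eq:random}
\int\omega(t,v)f(v)\,dv=k\,\E\big[f(t_i-E);\ t_i-E>t_{i-1}\big].
\end{equation}

A \emph{shape} $S$ is a word in variables $v_1,\dots,v_n$, each occurring once or twice. A matching is regarded as a shape by writing $v_m$ at both endpoints of arc $m$. Define
\[
W(S)=\sup_{t\in\Omega}\int_{\R^n}\omega(t,S(v))\,dv.
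\]
If $S$ has a subsequence $S_1\cdots S_r$ in which each variable of $S$ belongs to exactly one factor, then \eqref{eq:mono} gives
\begin{equation}\label{eq:submult}
W(S)\le W(S_1)\cdots W(S_r).
\end{equation}
In particular, $W(S)\le k^n$ by \eqref{eq:random}.

\subsection{Good and bad steps}

A \emph{step} from $t\in\Omega$ consists of a connected matching $D$ and values $v$ such that $t'=t\cdot D(v)$ is alive. It has \emph{endpoint} $t'$, \emph{length} $|D|$, \emph{drop} $\Sigma t-\Sigma t'$, and \emph{weight} $z^{|D|}\omega(t,D(v))\,dv$. Let $Bf(t)$ be the integral of $f(t')$ over all steps from $t$. The step is \emph{good} if the levels obtained by inserting $v_1,v_2,\dots,v_{|D|}$ successively into $t$ form a coloring of $D$, and \emph{bad} otherwise. Accordingly, write $B=\Bg+\Bb$.

A \emph{free step} from $t\in\R^k$ is the following random operation. Choose a colored connected matching, each with probability $z^{|D|}$, as allowed by Lemma~\ref{lem:hermite}. Then, for each arc in turn, subtract an independent exponential variable of mean $1$ from the coordinate given by its color. Let $P$ be the transition operator of this \emph{free walk}. The length and the increment of a free step have exponential moments. The coordinates of the increment are exchangeable. Modulo $\R(1,\dots,1)$, the increment has mean zero and nondegenerate covariance.

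\begin{lemma}\label{lem:good}
The weight of the good steps from $t\in\Omega$ is the law of a free step, restricted to the event that each coordinate that moves stays above the preceding coordinate. Both $\Bb$ and $P-\Bg$ are carried by steps whose drop is at least $g(t)$.
\end{lemma}

\begin{proof}
In a good step, the second copy of each value finds that value still in the state, and so it changes nothing. The first claim now follows from \eqref{eq:random}, and it implies the claim about $P-\Bg$. In a bad step, two overlapping arcs $l<m$ have the same level $i$, so $v_m<v_l\le t_i$. The word contains $v_1\cdots v_mv_l$. By \eqref{eq:mono}, we have $i<k$ and $t'_{i+1}\le v_l\le t_i$.
\end{proof}

A \emph{trajectory} is a finite sequence of consecutive steps. Weights multiply and lengths add. Let $B_nf(t)$ be the integral of $f$, evaluated at the endpoint, over all trajectories of length $n$ from $t$. These trajectories correspond to arbitrary matchings with $n$ arcs, together with values. Define $P_n$ in the same way for the free walk. For $x,y\in\R^k$, let
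\[
u_0(x,y)=\int_{\R}\prod_{j=1}^k e^{-(x_j-y_j+L)}\,\mathbf 1\{x_j\ge y_j-L\}\,dL.
\]
Evaluating the integral gives $\frac1ke^{-k\|x-y\|}\le u_0(x,y)\le e^{-\|x-y\|}$. For $y\in\Omega$, put $u_n(\cdot,y)=B_nu_0(\cdot,y)$. Let $x^*=(-x_k,\dots,-x_1)$.

\begin{lemma}\label{lem:u}
We have $c_{n,k}=k\,(k\lambda_k^2)^n\,u_n(0,0)$, and $u_n(t,y)=u_n(y^*,t^*)$ for $t,y\in\Omega$.
\end{lemma}

\begin{proof}
Writing $y-L$ for $(y_1-L,\dots,y_k-L)$, the definitions give
\[
u_n(t,y)=z^n\sum_{|D|=n}\iint e^{\Sigma y-\Sigma t-kL}\,\mathbf 1\{t\cdot D(v)\ge y-L\}\,dv\,dL.
\]
For $t=y=0$, the condition says that $L\ge0$, that $v\in[-L,0]^n$, and that $D(v)$ avoids the pattern. Hence $u_n(0,0)=z^nc_{n,k}\int_0^\infty e^{-kL}L^n/n!\,dL=z^nc_{n,k}/k^{n+1}$.

Let $w^*$ be the word $w$ reversed and negated. For the symmetry, it suffices to show that $t\cdot w\ge y$ if and only if $y^*\cdot w^*\ge t^*$. For a single letter $v$, both conditions say that $t\ge y$ and that no $j\in[k+1]$ satisfies $t_{j-1}<v<y_j$, where $y_{k+1}=\infty$. For $w=w_1w_2$, by induction both conditions say that $t\cdot w_1$ and $y^*\cdot w_2^*$ are alive and that $t\cdot w_1\ge(y^*\cdot w_2^*)^*$.
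\end{proof}

\section{Lower bounds}\label{sec:lower}

A noncrossing matching is also determined by its Dyck path, and it also has $\prod_m(k-h_m)$ colorings. Therefore steps, good steps and free steps can be defined for noncrossing matchings with the same value of $z$. The description of good steps in Lemma~\ref{lem:good} and the first formula of Lemma~\ref{lem:u} remain valid, with $\bar c_{n,k}$ in place of $c_{n,k}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R$ be a large integer. Constants may depend on $k$ but not on $R$. Put $x_R=(R,2R,\dots,kR)$ and $U=\{x\in\Omega:\|x-x_R\|\le\sqrt R\}$. The set $U$ is reached from $0$ with positive weight by $k$ steps of length $1$ with increasing values.

We will construct trajectories from $U$ to $U$, called rounds, whose lengths lie in $[R,CR]$, and such that a concatenation of rounds determines its factors. If the rounds from each point of $U$ have total weight at least $\beta$, then
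\begin{equation}\label{eq:rounds}
\sum_{RN\le n\le CRN+k}u_n(0,0)\ge\gamma_R\,\beta^N\qquad\text{for all }N,
\end{equation}
for some $\gamma_R>0$.

Fix $A\ge1$, and run the free walk for $R$ steps from a point $x$ with $\|x-x_R\|\le A\sqrt R$. By the central limit theorem, it ends in $U$ with probability bounded below in terms of $A$. With probability $1-o(1)$, all its steps are good and its length is at most $CR$. In the nonnesting case, take these trajectories with $A=1$ as rounds. Then \eqref{eq:rounds} holds with $\beta<1$ independent of $R$. This gives $L_k\ge\beta^{1/R}k\lambda_k^2$, and we let $R\to\infty$.

In the noncrossing case, a round has the following form, where $t$ denotes the current state.
\begin{enumerate}[(1)]
\item Make $j$ good steps, for some $j\in[R]$.
\item Open an extra arc with a value $v\in(t_1-1,t_1)$.
\item Make good steps, nested under this arc, until $t_2<v+1$. Require that $t_2>v$ at that time.
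\item Close the extra arc. This replaces $t_2$ with $v$.
\item Make $R$ good steps ending in $U$.
\end{enumerate}
Parts (2) and (4) contribute a weight of at least $ze^{-2}$. For the free walk, the decrements of $t_2$ are independent, identically distributed and nonlattice, with finite mean. By Blackwell's renewal theorem, the requirement in (3) has probability at least some $c_0>0$. With probability $1-o(1)$, the steps in (1) and (3) are good and have total length at most $CR$. If $A$ is large, Doob's inequality shows that they stay within $A\sqrt R-1$ of $x_R$, except with probability $c_0/2$. The previous paragraph then applies to (5).

Thus each $j$ contributes a weight of at least $c$. The extra arc is the only one whose second copy changes the state, so $j$ and the end of the round can be recovered. Hence \eqref{eq:rounds} holds with $\beta=cR>1$. If $\bar L_k\le k\lambda_k^2$, then $u_n(0,0)\le1$ for all $n$, contradicting \eqref{eq:rounds}.
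\end{proof}

\section{The weight of bad steps}\label{sec:bad}

In this section $k$ is sufficiently large and all constants are absolute. Put
\[
H=2\lfloor k^{9/10}/2\rfloor,\qquad \tau=H/k,\qquad \xi=e^{-1/(24\tau)}.
\]
A matching is \emph{low} if its Dyck path has height at most $H$, and \emph{tall} otherwise.

\subsection{Low matchings}

\begin{lemma}\label{lem:low}
Let $D$ be a low matching with $n$ arcs.
\begin{enumerate}[(a)]
\item If $S$ is obtained from $D$ by deleting the left endpoints of the first $b\ge0$ arcs, then $W(S)\le\chi(D)\,e^{\xi n+50\tau b}$.
\item If $D$ is connected, then $\int\omega(t,D(v))\,(1+\mathbf 1_{\mathrm{bad}})\,dv\le\chi(D)\,e^{\xi n}$ for all $t\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together, taking $b=0$ in (b). Fix $t$. We replace insertion by a simpler process with a state $s\in\Omega$, initially equal to $t$. It makes $n$ \emph{moves}, and move $m$ reads $v_m$. Some moves put a \emph{mark} on a level. A mark made by move $l$ is in force during moves $l+1,\dots,l+H$. At move $m$, a level $i\in[k]$ is
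\begin{itemize}
\item \emph{late} if $m\le b$ or level $i-1$ has a mark in force;
\item \emph{blocked} if it is not late and $s_i=v_l$ for an earlier arc $l$ that overlaps arc $m$;
\item \emph{plain} otherwise.
\end{itemize}
If $v_m>s_k$, the process dies. Otherwise let $i=i_m$ be the level of $v_m$ in $s$. If $i$ is plain, replace $s_i$ with $v_m$. If $i$ is late, do the same and mark level $i$. If $i$ is blocked, replace $(s_i,s_{i+1})$ with $(v_m,s_i)$ and mark level $i+1$, except that the process dies if $i=k$. We call the move plain, late or blocked accordingly.

\smallskip
\emph{Comparison with insertion.} Say that a position of $S(v)$ \emph{certifies} level $j$ if inserting the letters up to that position into $t$ gives a state that is dead or has $j$th coordinate at most $s_j$. A level that has never changed is certified from the start. We claim that a level last changed by move $l$ is certified by the right endpoint of arc $l$ if that move marked it, and by the left endpoint otherwise.

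Assume this before move $m$, and let $i=i_m$. The certificate of level $i-1$ (none is needed if $i=1$) precedes the right endpoint of arc $m$. This proves the claim for a late move. If $i$ is not late, the certificate also precedes the left endpoint of arc $m$, because every arc $l<m-H$ ends before arc $m$ begins. So this left endpoint certifies the new $s_i=v_m$. If $i$ is blocked by arc $l$, the second copy of $v_l>v_m$ lies between the two copies of $v_m$. It certifies the new $s_{i+1}=v_l$, or shows that the state is dead if $i=k$. This proves the claim. Hence $t\cdot S(v)\le s$ at the end, and $t\cdot S(v)$ is dead if the process dies.

\smallskip
\emph{Counting levels.} Let $q$ be the number of non-plain moves among the $H$ moves before move $m$, and suppose that $m>b$. At most $q$ levels are late. If an earlier arc $l$ overlaps arc $m$, then $l\ge m-H$, and $l$ overlaps all the arcs between $l$ and $m$. So $v_l$ can have been discarded from $s$ only by one of these $q$ moves. Each move discards one value. Therefore at most $k-h_m+q$ levels are plain. The same observation shows that, if all moves are plain, then $i_1,\dots,i_n$ is a coloring of $D$. Thus a bad step has a non-plain move.

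\smallskip
\emph{A potential function.} Put $y_j=e^{-(s_j-s_{j-1})}$ for $2\le j\le k$, and $y_j=0$ for other $j$. Just before move $m$, let $r(l)=\max(l+H+1-m,0)$ for $l<m$. Let $r_j$ be the largest $r(l)$ with $j-2\le i_l\le j$, or $0$ if there is no such $l$. Define
\[
\Psi=\frac{12}k\Big(\sum_{l\text{ not plain}}r(l)+\sum_jr_jy_j\Big),\qquad Y=\sum_{j:\,r_j>0}y_j,\qquad M=2^{N}e^{\Sigma s-\Sigma t+\Psi},
\]
where $N$ counts the non-plain moves $l>b$ made so far. Set $M=0$ if the process is dead. Initially $M=1$, and at the end $M$ is at least the integrand that we want to bound.

Use primes for values after move $m$. A move at level $i$ changes no $y_j$ other than $y_i,y_{i+1},y_{i+2}$, so
\[
\Psi'\le\Psi-\frac{12}k(q+Y)+12\tau\big(\mathbf 1_{\text{not plain}}+y_i'+y_{i+1}'+y_{i+2}'\big).
\]
For $m\le b$, this and \eqref{eq:random} give $\int M'\,dv_m\le ke^{48\tau}M\le(k-h_m)e^{50\tau}M$.

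For $m>b$, write $\int M'\,dv_m=Me^{-12(q+Y)/k}\sum_iI_i$, where $I_i$ comes from $s_{i-1}<v_m<s_i$. We may assume that $e^{48\tau}\le2$. A late level has $I_i\le4$. At a blocked level, $\Sigma s$ changes by $v_m-s_{i+1}$, so $I_i\le4y_{i+1}$. At a plain level, $y_{i+1}$ and $y_{i+2}$ do not increase, so
\begin{align*}
I_i&\le\int_{s_{i-1}}^{s_i}e^{v-s_i}\big(1+24\tau(e^{s_{i-1}-v}+y_{i+1}+y_{i+2})\big)\,dv\\
&\le1-y_i+24\tau(-y_i\ln y_i+y_{i+1}+y_{i+2}),
\end{align*}
where $0\ln0=0$. The value at a blocked level $i$ was put there by one of the last $H$ moves, made at level $i$ or $i-1$. Hence $r_i,r_{i+1}>0$. In particular, the sum of $y_i$ over the non-plain levels is at most $q+Y$. Adding the estimates gives
\[
\sum_iI_i\le k-h_m+6q+5Y+\sum_{j=2}^k\big(24\tau y_j(2-\ln y_j)-y_j\big).
\]
The maximum of $24\tau y(2-\ln y)-y$ over $y\ge0$ is $24\tau e\,\xi\le\xi/2$. Since $k-h_m\ge k/2$, we get $\sum_iI_i\le(k-h_m)\exp(12(q+Y)/k+\xi)$. Therefore $\int M'\,dv_m\le(k-h_m)e^\xi M$. Integrating over $v_n,\dots,v_1$ in turn completes the proof.
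\end{proof}

\subsection{Long arcs}

A variable of a shape is \emph{long} if it occurs twice, and at least $H/2$ other variables make their first appearance between its two copies. We show that many long variables force an exponential saving over the bound $W(S)\le k^n$.

\begin{lemma}\label{lem:long}
If $S$ has $n\ge100k/\tau$ variables, at least half of which are long, then $W(S)\le3k^ne^{-c\tau^3n}$.
\end{lemma}

\begin{proof}
Number the variables by first appearance, and choose independent uniform levels $i_1,\dots,i_n\in[k]$. Read $S$ from left to right. At the first copy of $v_m$, set $v_m=t_{i_m}-E_m$, where $t$ is the current state and $E_m$ is exponential, and abort unless $v_m>t_{i_m-1}$. At a second copy, insert the value, and abort if the state dies. Call the resulting decrease of $\Sigma t$ the \emph{loss} of this second copy. By \eqref{eq:random}, the integral defining $W(S)$ equals $k^n\,\E[e^{-\text{total loss}};\text{ not aborted}]$.

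Let $N_1$ be the number of long variables $v_m$ with $i_m\in\{i_{m+1},\dots,i_{m+H/2}\}$. Each of them leaves the state before its second copy is read, so it has positive loss. We have $\E N_1\ge\tau n/5$. Changing one level changes $N_1$ by at most $3$, since it affects only that variable and the nearest earlier variables with the old and the new level. By the bounded differences inequality, $N_1\ge\tau n/10$ except with probability $e^{-c\tau^2n}$.

Put $R=100k/\tau$ and $\varepsilon=\tau^2/80000$. Call $v_m$ \emph{close} if $|v_m-v_l|<\varepsilon$ for some $l<m$ such that a copy of $v_l$ lies within $R$ positions of a copy of $v_m$. There are at most $4R$ such indices $l$. Given the past, the density of an accepted value of $v_m$ is at most $1/k$. So $v_m$ is close with conditional probability at most $8R\varepsilon/k=\tau/100$. Except with probability $e^{-c\tau^2n}$, at most $\tau n/50$ variables are close.

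Suppose that the process is not aborted and that neither exception occurs. A second copy with positive loss replaces a coordinate of the state. At most $k$ of these copies replace initial coordinates. At most $2nk/R=\tau n/50$ of them replace a value placed more than $R$ positions earlier, because the periods spent by successive values at one level are disjoint. For each remaining copy with loss less than $\varepsilon$, one of the two variables involved is close. A variable is involved in at most three such replacements: once as the second copy, and twice as the replaced value. Hence at least
\[
\tau n\Big(\frac1{10}-\frac1{100}-\frac1{50}-\frac3{50}\Big)=\frac{\tau n}{100}
\]
second copies have loss at least $\varepsilon$, and the total loss is at least $c\tau^3n$.
\end{proof}

\subsection{Tall matchings}

Put $z_1=ze^{1/(2k)}$ and $z_2=z_1e^\xi$. By \eqref{eq:airy}, both $4kz_1$ and $4kz_2$ are $1+O(k^{-2/3})$.

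\begin{lemma}\label{lem:tall}
Summing over connected matchings, we have
\[
\sum_{D}z_2^{|D|}\chi(D)\le Ck\qquad\text{and}\qquad\sum_{D\text{ tall}}z_1^{|D|}W(D)\le e^{-k^{4/5}}.
\]
\end{lemma}

\begin{proof}
Give a lattice step between heights $h$ and $h+1$ the \emph{mass} $\sqrt{z_2(k-h)}$, and multiply masses along paths. Paths with heights in $[k]$ have transfer matrix $\sqrt{z_2}J_{k-1}$, whose norm is at most $1-c/k$ by Lemma~\ref{lem:hermite}. So the total mass of such paths between any two given heights is at most $Ck$. This proves the first bound.

Let $D$ be tall and connected. Cut its path when it first reaches height $H+1$, then when it next reaches $H/2$, then when it next reaches $H+1$, and so on. This produces $r\ge1$ \emph{ascents}, alternating with $r$ \emph{descents}, followed by a final piece from $H/2$ to $0$. To each piece, associate the shape $S$ consisting of those endpoints in the piece whose arcs end in the piece. By \eqref{eq:submult}, $W(D)$ is at most the product of the numbers $W(S)$. Consider a piece with $\ell$ down steps and net rise $\rho$, so that $|\rho|\le H+1$.

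For an ascent or the final piece, Lemma~\ref{lem:low}(a) applies with $b\le H/2$. Restricting $D$ to the arcs that end in the piece changes $a_m$ only for the last $H$ of them. Thus $z_1^\ell W(S)\le e^{C\tau H}\prod_mz_2(k-a_m)$, where the product is over these arcs. All but $|\rho|$ lattice steps of the piece can be paired, an up step with a down step between the same heights. Every lattice step of the piece has mass $\frac12e^{O(\tau)}$. Hence
\begin{equation}\label{eq:ascent}
z_1^\ell W(S)\le e^{C\tau H}\,2^{\rho}\cdot(\text{mass of the piece}).
\end{equation}

In a descent, every arc that ends has $a_m\ge H/2$, so all but at most $2H$ variables of $S$ are long. If $\ell\ge100k/\tau$, we use Lemma~\ref{lem:long}, noting that $\tau^3$ is much larger than $k^{-2/3}$. Otherwise we use $W(S)\le k^\ell$. In both cases,
\begin{equation}\label{eq:descent}
z_1^\ell W(S)\le e^{\tau H}4^{-\ell}=e^{\tau H}\,2^\rho\,2^{-(2\ell+\rho)}.
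\end{equation}
The factors $2^\rho$ of all the pieces multiply to $1$. The sum of $2^{-(2\ell+\rho)}$ over all possible descents is a hitting probability for simple random walk, so it is at most $1$. The total mass of the possible final pieces is at most $Ck$.

It remains to bound the mass of the ascents. Split an ascent at its last visit to $H/2$. The possible first parts have total mass at most $Ck$. Each lattice step of the second part has mass at most $\frac12e^{-\tau/5}$. With $\gamma=\sqrt{\tau/5}$, the number of paths with $j$ lattice steps and rise at least $H/2$ is at most $(2\cosh\gamma)^je^{-\gamma H/2}\le2^je^{\tau j/10-\gamma H/2}$. Summing over $j$, the ascents have total mass at most $e^{-c\sqrt\tau H}$.

By \eqref{eq:ascent} and \eqref{eq:descent}, the second sum in the statement is at most
\[
Ck\sum_{r\ge1}e^{C(2r+1)\tau H-cr\sqrt\tau H}.
\]
The result follows because $\tau H\sim k^{4/5}$ and $\sqrt\tau H\sim k^{17/20}$.
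\end{proof}

\subsection{Summing over good steps}

Let $\theta=1/(6k)$ and $\Gg=\sum_{j\ge0}\Bg^j$. The next lemma contains everything that we need from this section.

\begin{lemma}\label{lem:key}
The following bounds hold uniformly on $\Omega$.
\begin{enumerate}[(a)]
\item The integral of $e^{\theta(\mathrm{length}+\mathrm{drop})}$ over one step is at most $Ck$, both for $B$ and for $P$.
\item $\Gg e^{-\theta g/2}\le Ck^4$.
\item $\Gg\Bb1\le3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Insertion commutes with multiplication by positive scalars, so $\int\omega(t,D(v))^{1-\theta}dv\le(1-\theta)^{-|D|}W(D)$. Since $ze^\theta/(1-\theta)\le z_1$, the integral for $B$ is at most $\sum_Dz_1^{|D|}W(D)$, summed over connected matchings. The integral for $P$ is at most $\sum_Dz_1^{|D|}\chi(D)$. Now apply Lemmas~\ref{lem:low}(a) and~\ref{lem:tall}.

(b) Fix $j\in\{2,\dots,k\}$ and $R\ge1$. With probability $2z\ge1/(3k)$, a free step is a single arc of color $j-1$ or $j$. It then changes $t_j-t_{j-1}$ by an exponential variable with a uniform sign. Conditioned on the complementary event, the change is still symmetric. By the central limit theorem, in $T=\lceil CkR^2\rceil$ free steps this gap decreases by more than $R$ with probability at least $1/6$. Good steps keep the gap nonnegative. So the expected number of visits to $\{t_j-t_{j-1}\le R\}$, while all steps are good, is at most $6T$. Hence $\Gg\mathbf 1\{g\le R\}\le Ck^2R^2$, and (b) follows by summation by parts.

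(c) We have $e^{\xi n}\le1+2k\xi e^{n/(2k)}$ by convexity. So Lemmas~\ref{lem:hermite}, \ref{lem:low}(b) and~\ref{lem:tall} give
\[
\Bg1+2\Bb1\le1+Ck^2\xi+2e^{-k^{4/5}}\le1+\zeta,\qquad\text{where }\zeta=e^{-k^{1/20}}.
\]
Also $\Bb1\le Cke^{-\theta g}$, by (a) and Lemma~\ref{lem:good}. Since a minimum is at most a geometric mean,
\[
\Bb1\le\tfrac12(1-\Bg1)+\sqrt{Ck\zeta}\;e^{-\theta g/2}.
\]
The sum $\Gg(1-\Bg1)$ telescopes and is at most $1$. By (b), $\Gg\Bb1\le\frac12+Ck^{9/2}\sqrt\zeta\le\frac34$.
\end{proof}

\section{Asymptotics}\label{sec:asym}

Fix $k$ large enough for Lemma~\ref{lem:key} to hold. From now on constants may depend on $k$. Put
\[
d=\binom k2,\qquad\alpha=\frac{k^2-1}2,\qquad Q=B-P,\qquad G=\sum_{n\ge0}B_n=\sum_{r\ge0}(\Gg\Bb)^r\Gg.
\]
By Lemma~\ref{lem:key}, $Ge^{-\theta g/2}$ is bounded. A quantity is \emph{negligible} in $m$ if it is $O(m^{-A})$ for every $A$. We write $X$ for the endpoint of a trajectory.

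\subsection{Stopping rules}

A \emph{stopping rule} is a measurable set of trajectories from a point $x\in\Omega$, none of which is a proper prefix of another. For fixed $0<\varepsilon<1/2$, let $\nu_m$ be the rule that stops as soon as the length is at least $m$ or $g(X)\ge m^{1/2-\varepsilon}$.

\begin{lemma}\label{lem:stop}
The following hold uniformly in $x$.
\begin{enumerate}[(a)]
\item In any stopping rule, the trajectories with at least $r$ bad steps have weight at most $4(3/4)^r$. In particular, the total weight is at most $4$.
\item In any stopping rule whose trajectories have at most $m$ steps, those with $\|X-x\|>s\sqrt m$ have weight at most $Ce^{-c\sqrt s}$. The same holds for the free walk.
\item The trajectories in $\nu_m$ with $g(X)<m^{1/2-\varepsilon}$ have negligible weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut each trajectory after its last bad step, or at the start if there is none. The initial parts with exactly $j$ bad steps have weight at most $(\Gg\Bb)^j1\le(3/4)^j$. The continuations of a given initial part are disjoint events for the free walk, so they have weight at most $1$. Now sum over $j\ge r$.

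We record a consequence. Suppose that, from any starting point, the free walk has probability at most $p$ of having an initial segment with a certain property. Then, in any stopping rule, the trajectories in which some maximal run of good steps has such an initial segment have weight at most $16p$. Indeed, the parts before and after the first such segment each have weight at most $4$.

(b) We may assume that $s\ge1$, and by (a) that there are at most $\sqrt s$ bad steps. Then some bad step or some maximal run of good steps moves the state by at least $\sqrt{sm}/3$. Bad steps contribute at most $Cme^{-c\sqrt{sm}}$, by (a) and Lemma~\ref{lem:key}(a). For runs, Doob's inequality for an exponential of the free walk gives $p\le Ce^{-c\sqrt s}$. This also covers the free walk itself.

(c) Trajectories with more than $\log^2m$ bad steps, or with a step of length more than $\log^2m$, have negligible weight. Each of the others contains a run of at least $m/\log^5m$ good steps along which $g<R=m^{1/2-\varepsilon}$. By the central limit theorem, $\lceil R^2\rceil$ free steps increase every gap by at least $R$ with probability at least $c$. So we can take $p\le\exp(-cm^{2\varepsilon}/\log^5m)$.
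\end{proof}

\subsection{A harmonic function}

The polynomial $P\Delta-\Delta$ is antisymmetric and has degree less than $d$, so it vanishes. Hence $B\Delta=\Delta+Q\Delta$ on $\Omega$. Telescoping gives
\begin{equation}\label{eq:telescope}
\int_{\nu_m}\Delta(X)=\Delta(x)+\int_{\text{not yet stopped}}Q\Delta(X).
\end{equation}
Let $|Q|=\Bb+(P-\Bg)$. By Lemma~\ref{lem:good}, a step of $|Q|$ from $x$ has drop $\delta\ge g(x)$. Its endpoint $x'$ therefore has two coordinates within $2\delta$ of each other, and $|\Delta(x')|\le2\delta(\|x\|+\delta)^{d-1}$. By Lemma~\ref{lem:key}(a),
\begin{equation}\label{eq:phi}
|Q|\,|\Delta|\le C\varphi,\qquad\text{where }\varphi(x)=(1+\|x\|)^{d-1}e^{-\theta g(x)/2}.
\end{equation}

\begin{lemma}\label{lem:V}
We have $G\varphi(x)\le C(1+\|x\|)^{d-1/2}$ and $\sum_{n\ge m}B_n\varphi(0)=O(m^{-1/4})$. The function $V=\Delta+GQ\Delta$ satisfies $V(0)>0$.
\end{lemma}

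\begin{proof}
Take $\varepsilon=1/(8d)$, and put $r=1+\|x\|$ and $S_m=r^d+\sum_{n<m}B_n\varphi(x)$. Let $\mu_m$ be the weight of the trajectories from $x$ that stop as soon as their length is at least $m$. Each of them has a prefix in $\nu_m$. By \eqref{eq:telescope} and \eqref{eq:phi}, $\int_{\nu_m}\Delta(X)\le CS_m$. Since $\Delta\ge g^d$ on $\Omega$, Lemma~\ref{lem:stop}(a) and (c) give
\[
\mu_m\le\min\big(4,\ Cm^{-d(1/2-\varepsilon)}S_m\big).
\]
Now consider trajectories with length in $[m,2m)$. For those with $\|X-x\|\le m^{1/2+\varepsilon}$, use the boundedness of $Ge^{-\theta g/2}$ after the length reaches $m$. For the others, use Lemma~\ref{lem:stop}(b) for each length. This gives
\[
S_{2m}-S_m\le C(r+m^{1/2+\varepsilon})^{d-1}\mu_m+Cr^{d-1}m^{-1}.
\]
The right-hand side is $O(r^{d-3/4})$ if $m\le r^2$, and $O(m^{-1/4}S_m)$ if $m>r^2$. Letting $m$ run through the powers of $2$, we first obtain $S_m=O(r^d)$, and then the two stated bounds.

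It follows that $B^j\Delta=\Delta+\sum_{i<j}B^iQ\Delta$ converges to $V$. So $V\ge0$ on $\Omega$, and $V\ge BV$ by Fatou's lemma. Since $|V-\Delta|\le Cr^{d-1/2}$, the function $V$ is positive near all translates of $(R,2R,\dots,kR)$ when $R$ is large. This set is reached from $0$ in $k$ steps with positive weight. Hence $V(0)\ge B^kV(0)>0$.
\end{proof}

\subsection{The antisymmetrized free walk}

For $x,y\in\R^k$, define
\[
p_n(x,y)=\sum_{\sigma}\operatorname{sgn}(\sigma)\,\big(P_nu_0(\cdot,\sigma y)\big)(x),
\]
where $\sigma$ runs over the permutations of the coordinates. Note that $|p_n|\le k!$.

\begin{lemma}\label{lem:p}
For $n\ge1$, uniformly in $x$ and $y$,
\[
p_n(x,y)=\kappa_n(x,y)\,n^{-\alpha}\Delta(x)\Delta(y)+O(e^{-cn}).
\]
Here $\kappa_n$ is uniformly bounded, and it tends to a constant $\kappa>0$ as $n\to\infty$ with $\|x\|+\|y\|=o(\sqrt n)$.
\end{lemma}

\begin{proof}
The term with $\sigma=\mathrm{id}$ is a continuous function of $x-y\in\R^k/\R(1,\dots,1)$. Up to a positive constant, its Fourier transform on the hyperplane $\Sigma\vartheta=0$ is
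\[
F_n(\vartheta)=\prod_{j=1}^k\frac1{1-\mathrm i\vartheta_j}\cdot[s^n]\frac1{1-\Phi(s,\vartheta)},\qquad\Phi(s,\vartheta)=\E\big[s^\ell e^{\mathrm i\vartheta\cdot Z}\big],
\]
where $\ell$ is the length of a free step and $Z$ is the vector that it subtracts. The first factor is integrable on the hyperplane, by Young's convolution inequality. Since $F_n$ is symmetric, Fourier inversion gives
\[
p_n(x,y)=c\int F_n(\vartheta)\det[e^{-\mathrm i\vartheta_jx_l}]\det[e^{\mathrm i\vartheta_jy_l}]\,d\vartheta.
\]

The series $\Phi$ converges uniformly for $|s|\le1+c$, and its coefficient of $s$ is $z\sum_j(1-\mathrm i\vartheta_j)^{-1}$. So, outside any neighborhood of $\vartheta=0$, we have $|\Phi|\le1-c$ on a disc of radius greater than $1$. This region contributes $O(e^{-cn})$.

For small $\vartheta$, the function $1-\Phi$ has exactly one zero $s=e^{\Lambda(\vartheta)}$ in a disc of radius slightly greater than $1$, and this zero is simple. Thus $F_n=f(\vartheta)e^{-n\Lambda(\vartheta)}+O(e^{-cn})$, with $f$ continuous and $f(0)>0$. Since $\E[\vartheta\cdot Z]=0$,
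\[
\Lambda(\vartheta)=\frac{\E[(\vartheta\cdot Z)^2]}{2\,\E\ell}+O(|\vartheta|^3),
\]
and the quadratic term is positive definite. The formula of \cite{HC} and \cite{IZ} states that
\[
\det[e^{\mathrm i\vartheta_jy_l}]=\frac{\mathrm i^d\Delta(\vartheta)\Delta(y)}{1!\,2!\cdots(k-1)!}\int_{U(k)}e^{\mathrm i\operatorname{tr}(\operatorname{diag}(\vartheta)\,U\operatorname{diag}(y)\,U^{-1})}\,dU,
\]
where $dU$ is Haar probability measure. The last integral has modulus at most $1$, and it equals $1+O(|\vartheta|\,\|y\|)$. Apply this to both determinants and rescale $\vartheta$ by $n^{-1/2}$. The lemma follows by dominated convergence, since $d+(k-1)/2=\alpha$.
\end{proof}

\subsection{Proof of the main theorem}

Put $\eta=1/(50\alpha)$, $m=n^{1-3\eta}$ and $R=n^{1/2-2\eta}$.

\begin{lemma}\label{lem:deep}
Uniformly for $n-2m\le n'\le n$ and for $y\in\Omega$ with $g(y)\ge R$ and $\|y\|\le n^{1/2-\eta}$,
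\[
u_{n'}(0,y)=\big(\kappa V(0)+o(1)\big)\,n^{-\alpha}\Delta(y).
\]
\end{lemma}

\begin{proof}
Regard $u_j$ and $p_j$ as functions of their first argument. Use a superscript $(l)$ to restrict an operator to steps of length $l$. For $j\ge1$, we have $B_j=\sum_lB_{j-l}B^{(l)}$ and $p_j=\sum_lP^{(l)}p_{j-l}$. Therefore
\begin{equation}\label{eq:duhamel}
u_{n'}=p_{n'}+B_{n'}(u_0-p_0)+\sum_{a+l+j=n'}B_aQ^{(l)}p_j.
\end{equation}
We evaluate this at $0$. Errors that are negligible in $n$ can be ignored, because $\Delta(y)\ge1$. The first term is $0$ by antisymmetry. The second is negligible, because $\|x-\sigma y\|\ge R$ for $x\in\Omega$ and $\sigma\ne\mathrm{id}$.

In the sum, steps of $Q$ with length or drop greater than $\log^2n$ make a negligible contribution, by Lemmas~\ref{lem:key}(a) and~\ref{lem:stop}(a). Any other step of $Q$ ends at a point $x'$ having two coordinates within $2\log^2n$ of each other, so that $\|x'-\sigma y\|\ge R/2$ for every $\sigma$. We separate these terms into three cases.
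\begin{enumerate}[(1)]
\item If $j\le n^{1-5\eta}$, then $p_j(x',y)$ is negligible, by Lemma~\ref{lem:stop}(b) for the free walk.
\item The terms with $j>n^{1-5\eta}$ and $a\ge\sqrt n$ are bounded using \eqref{eq:phi} and Lemmas~\ref{lem:V} and~\ref{lem:p}. Up to a negligible error, their total modulus is at most
\[
Cn^{-\alpha+5\eta\alpha}\Delta(y)\sum_{a\ge\sqrt n}B_a\varphi(0)\le Cn^{-\alpha+1/10-1/8}\Delta(y).
\]
\item If $a<\sqrt n$, then $j\sim n$. By Lemma~\ref{lem:p}, up to a negligible error, $n^\alpha p_j(x',y)/\Delta(y)$ is bounded by $C|\Delta(x')|$ and converges to $\kappa\Delta(x')$. Since $G|Q||\Delta|(0)<\infty$, dominated convergence shows that these terms contribute $(\kappa\,GQ\Delta(0)+o(1))\,n^{-\alpha}\Delta(y)$.
\end{enumerate}
Finally, $GQ\Delta(0)=V(0)$ because $\Delta(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the rule $\nu_m$ from $0$ with $\varepsilon=\eta/(2-6\eta)$, so that $m^{1/2-\varepsilon}=R$. Let $T$ denote the length of a trajectory, and set $u_j=0$ for $j<0$. Every trajectory of length $n$ has a unique prefix in $\nu_m$. By Lemma~\ref{lem:u},
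\[
u_n(0,0)=\int_{\nu_m}u_{n-T}(X,0)=\int_{\nu_m}u_{n-T}(0,X^*).
\]
Call a trajectory typical if $T\le2m$, $g(X)\ge R$ and $\|X\|\le n^{1/2-\eta}$. By Lemmas~\ref{lem:key}(a) and~\ref{lem:stop}, the integral of $1+\Delta(X)$ over the other trajectories of $\nu_m$ is negligible. Also $u_j\le4$ for all $j$. The map $X\mapsto X^*$ preserves $g$, $\|\cdot\|$ and $\Delta$. So Lemma~\ref{lem:deep} gives
\[
n^\alpha u_n(0,0)=\big(\kappa V(0)+o(1)\big)\int_{\nu_m}\Delta(X)+o(1).
\]
Any fixed trajectory is not yet stopped by $\nu_m$ when $m$ is large. By \eqref{eq:telescope} and dominated convergence, the last integral tends to $V(0)$. Hence $u_n(0,0)\sim\kappa V(0)^2n^{-\alpha}$. By Lemmas~\ref{lem:u} and~\ref{lem:V}, the theorem holds with $A_k=k\kappa V(0)^2>0$.
\end{proof}

\section{Further research}\label{sec:further}

The most immediate question concerns the finitely many values of $k$ that we have not covered.

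\begin{problem}
Prove that Theorem~\ref{thm:main} holds for every $k\ge3$.
\end{problem}

The first open case is the pattern $1234$, whose growth rate should be $9+3\sqrt6$. Theorem~\ref{thm:lower} gives the lower bound. Section~\ref{sec:asym} applies to any $k$ for which the steps have uniformly bounded exponential moments and $\sup\Gg\Bb1<1$, so it would suffice to establish these two properties.

For noncrossing permutations, Theorem~\ref{thm:lower} shows that arcs joining different strands change the growth rate, but it does not identify the new rate.

\begin{problem}
Determine $\bar L_k$, starting with $k=2$.
\end{problem}

Finally, the generating function for ordinary permutations avoiding a monotone pattern is D-finite \citep{Gessel}. We do not know whether $\sum_nc_{n,k}x^n$ is D-finite for any $k\ge3$.

\end{document}
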